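\documentclass[preprint,12pt,numbers]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def \L{\mathscr{L}}

\begin{document}

\begin{frontmatter}

\title{Infinite log-convexity beyond Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhu proved that a sequence is infinitely log-convex if its Hankel matrices of all orders are positive semidefinite. We show that Hankel matrices of logarithmic order suffice, with a bound that is optimal up to a factor of three. We deduce that small perturbations of many Stieltjes moment sequences have infinitely log-convex tails. Examples include all generalized Ap\'ery numbers and the Franel, Motzkin, Fine and Euler numbers. We also prove that the Ap\'ery numbers for $\zeta(2)$ are infinitely log-convex, as conjectured by Chen and Xia, although no tail of them is a Stieltjes moment sequence.
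\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\alpha=(a_n)_{n\ge0}$ be a sequence of nonnegative numbers, and put
$$(\L\alpha)_n=a_{n-1}a_{n+1}-a_n^2.$$
With this centered indexing, the terms of the iterate $\L^k\alpha$ are defined for $n\ge k$. Following Chen and Xia \cite{CX11}, call $\alpha$ {\it $m$-log-convex} if $\L^k\alpha$ is nonnegative for $k\le m$, and {\it infinitely log-convex} if this holds for every $m$. Call $\alpha$ {\it eventually infinitely log-convex} if some tail $(a_n)_{n\ge N}$ is infinitely log-convex.

For $0\le R\le n$, let
$$M_R(n)=[a_{n-R+i+j}]_{0\le i,j\le R}$$
be the Hankel matrix formed from $a_{n-R},\ldots,a_{n+R}$. The sequence $\alpha$ is a {\it Stieltjes moment} ({\it SM}) sequence if $a_n=\int_0^\infty x^n\,d\mu(x)$ for a nonnegative measure $\mu$. This holds exactly when all $M_R(n)$ are positive semidefinite, and they are all positive definite when $\mu$ has infinite support \cite{ST43}. The basic source of infinitely log-convex sequences is the following theorem of Wang and Zhu \cite{WZ16}.

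\begin{thm}\label{WZ}
The operator $\L$ maps SM sequences to SM sequences. Hence every SM sequence is infinitely log-convex.
\end{thm}

Zhu \cite{Zhu19} found further nonlinear operators preserving the SM property, and Fallat, Gupta and Johnson \cite{FGJ24} showed that Dodgson condensation preserves the total positivity of Hankel matrices. Edgar \cite{Edg20} proved that the Ap\'ery numbers for $\zeta(3)$ form an SM sequence. Under weaker hypotheses, the known criteria control finitely many iterates. Zhu \cite{Zhu18} showed that nonnegativity of the Hankel minors of order at most $m+1$ implies $m$-log-convexity for $m\le3$, even coefficientwise for polynomials. Hou and Zhang \cite{HZ19} showed that many P-recursive sequences, among them the Motzkin numbers, the Fine numbers and the Franel numbers of orders $3$ to $6$, are $m$-log-convex from an index that depends on $m$. For the companion notion of log-{\it concavity}, Xie, Zhang and Zhang \cite{XZZ26}, and Liu and Mao in work discussed there, recently controlled all iterates by estimating holomorphic interpolants.

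In the next section we show that Theorem \ref{WZ} needs only a small part of its hypothesis to yield infinite log-convexity. It is enough that $M_R(n)$ be positive semidefinite for $R<8+\frac32\log_2(1/\delta)$, where $\delta$ is determined by the Hankel determinants of order at most four next to $n$ (Theorem \ref{main}). For typical counting sequences this replaces the range $R\le n$ by $R=O(\log n)$. In \S 3, we prove a stability theorem and obtain infinitely log-convex tails for a large class of sequences. In particular, for the sequences of Hou and Zhang named above, the starting index can be chosen independently of $m$. In \S 4, we prove the conjecture of Chen and Xia on the Ap\'ery numbers for $\zeta(2)$. In \S 5, we show that Theorem \ref{WZ} has no coefficientwise analogue and pose two problems.

\section{Infinitely log-convex sequences}

In this section we prove our main theorem. The idea is that Hankel positivity forces the ratio $\L^{k+1}\alpha/(\L^k\alpha)^2$ to grow geometrically in $k$, until it is so large that Hankel positivity is no longer needed.

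Put $H_0=1$ and $H_k(n)=\det M_{k-1}(n)$, so that $H_1=\alpha$ and $H_2=\L\alpha$. The Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
\L H_k=H_{k-1}H_{k+1}.
\end{equation}
In particular, $\L^2\alpha=H_1H_3$. At a given index $n$, define
$$r_k=r_k(\alpha)=\frac{H_{k-1}(n)H_{k+1}(n)}{H_k(n)^2}=\frac{H_k(n-1)H_k(n+1)}{H_k(n)^2}-1.$$
We say that $\alpha$ is {\it $R$-positive at $n$} if $M_0(n),\ldots,M_R(n)$ are defined and positive definite. If $\alpha$ is $3$-positive at $n$, set
$$\ell_n=\ell_n(\alpha)=\log_2\max\{1,\,1/r_1,\,1/r_2,\,1/r_3\}.$$
Otherwise, and in particular for $n<3$, set $\ell_n=+\infty$.

The first lemma is the local form of the argument of Wang and Zhu.

\begin{lem}\label{comp}
Let $\alpha$ be $R$-positive at $n$, where $R\ge1$. Then $\alpha$ is $(R-1)$-positive at $n\pm1$, and $\L\alpha$ is $(R-1)$-positive at $n$.
\end{lem}
\begin{proof}
Let $1\le j\le R$. The matrices $M_{j-1}(n\pm1)$ are principal submatrices of $M_j(n)$. The matrix $M_{j-1}(n)$ of $\L\alpha$ is the principal submatrix of the second compound of $M_j(n)$ indexed by the pairs $\{i,i+1\}$. Compounds of a positive definite matrix are positive definite.
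\end{proof}

The next lemma is the key step. Its proof starts from a formula for $\L^3\alpha$ that appears in \cite{Zhu18}.

\begin{lem}\label{key}
If $\alpha$ is $3$-positive at $n$, then at this index
\begin{equation}\label{r1}
r_1(\L\alpha)=r_2,\qquad r_1(\L^2\alpha)=r_1+r_3+r_1r_3.
\end{equation}
If $\alpha$ is $4$-positive at $n$, then also
\begin{equation}\label{r3}
\frac4{r_3(\L\alpha)}\le1+\frac1{r_1}+\frac1{r_3}.
\end{equation}
\end{lem}
\begin{proof}
The equalities \eqref{r1} follow from $\L\alpha=H_2$ and $\L^2\alpha=H_1H_3$. For the termwise product of two sequences we have
\begin{equation}\label{prod}
\L(XY)=X^2\L Y+Y^2\L X+\L X\,\L Y.
\end{equation}
Let $G$ be the sequence $H_3$ formed from $\L\alpha$. Then $H_2G=\L^3\alpha=\L(H_1H_3)$, so \eqref{DJ} and \eqref{prod} give
\begin{equation}\label{G}
G=H_3^2+H_1^2H_4+H_2H_4.
\end{equation}
By Lemma \ref{comp}, the sequences $H_1,\ldots,H_4$ are positive at $n$ and $n\pm1$. Write $X^*=\sqrt{X(n-1)X(n+1)}$. This operation is multiplicative, and it is superadditive by the Cauchy--Schwarz inequality. Moreover $H_k^*=H_k(n)\sqrt{1+r_k}$, with $r_k>0$ for $k\le4$. Hence, at the index $n$,
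$$G^*\ge H_3^2(1+r_3)+H_1^2(1+r_1)H_4+H_2H_4=G+2H_2H_4.$$
It follows that $r_3(\L\alpha)=(G^*/G)^2-1\ge4H_2H_4/G$. By \eqref{G} we have $G/(H_2H_4)=1/r_3+1/r_1+1$, which proves \eqref{r3}.
\end{proof}

\begin{lem}\label{growth}
Let $0\le k<n$, and let $M_0(n),\ldots,M_{k+1}(n)$ be positive semidefinite. Then $(\L^{k+1}\alpha)_n\ge0$. If $\ell_n$ is finite, then
\begin{equation}\label{gr}
(\L^k\alpha)_n^2\le\Bigl(\frac12+2^{\ell_n-2(k-1)/3}\Bigr)(\L^{k+1}\alpha)_n.
\end{equation}
\end{lem}
\begin{proof}
Replacing $a_i$ by $a_i+\varepsilon\, i!$ and letting $\varepsilon\to0^+$, we may assume that $\alpha$ is $(k+1)$-positive at $n$. Then $\L^j\alpha$ is $(k+1-j)$-positive at $n$ by Lemma \ref{comp}, which gives the first assertion.

For $k\le1$, the inequality \eqref{gr} follows from the definition of $\ell_n$. Let $k\ge2$. Put $x_j=1/r_1(\L^j\alpha)$ for $j\le k$ and $y_j=1/r_3(\L^j\alpha)$ for $j\le k-2$. Let $\lambda=4^{1/3}$, $\theta=\lambda^{-2}$ and $d_j=2^{\ell_n}\lambda^{1-j}$. Lemma \ref{key} and the Cauchy--Schwarz inequality give
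$$x_{j+2}\le\Bigl(\frac1{x_j}+\frac1{y_j}\Bigr)^{-1}\le\theta^2x_j+(1-\theta)^2y_j,
\qquad y_{j+1}\le\frac{1+x_j+y_j}4,$$
whenever the left-hand sides are defined. We claim that
$$x_j\le\frac12+d_j,\qquad y_j\le\frac12+\frac{\theta}{1-\theta}\,d_j.$$
The bounds hold for $x_0$, $x_1$ and $y_0$, since these numbers are at most $2^{\ell_n}$ and $\lambda^2-1<\lambda$. If they hold for $x_j$ and $y_j$, then
$$x_{j+2}\le\frac12+\theta d_j=\frac12+d_{j+2},\qquad
y_{j+1}\le\frac12+\frac{d_j}{4(1-\theta)}=\frac12+\frac{\theta}{1-\theta}\,d_{j+1}.$$
The claim follows by induction, and the bound for $x_k$ is \eqref{gr}.
\end{proof}

We also need a log-convex version of the $r$-factor argument of Craven and Csordas \cite{CC02} and McNamara and Sagan \cite{MS10}. As in \cite[\S 2]{XZZ26}, it will be applied at a depth that depends on the position.

\begin{lem}\label{factor}
Let $X$ be a real sequence and $u,v\ge0$. If $(\L X)_{n-1}\ge uX_{n-1}^2$, $(\L X)_{n+1}\ge vX_{n+1}^2$ and $(\L X)_n\ge0$, then $(\L^2X)_n\ge(uv-1)(\L X)_n^2$.
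\end{lem}
\begin{proof}
Multiply the first two inequalities and use $0\le(\L X)_n\le X_{n-1}X_{n+1}$.
\end{proof}

\begin{thm}\label{main}
Suppose that $M_R(n)$ is positive semidefinite whenever $0\le R\le n$ and
\begin{equation}\label{hyp}
R<8+\tfrac32\max\{\ell_{n-1},\ell_{n+1}\}.
\end{equation}
Then $\alpha$ is infinitely log-convex. Moreover,
\begin{equation}\label{big}
(\L^{k+1}\alpha)_n\ge\tfrac53(\L^k\alpha)_n^2
\end{equation}
whenever $6+\frac32\ell_n\le k<n$.
\end{thm}
\begin{proof}
We prove by induction on $k$ that $(\L^{k+1}\alpha)_n\ge0$ for all $n>k$, and that \eqref{big} holds if in addition $k\ge6+\frac32\ell_n$.

If $R=k+1$ satisfies \eqref{hyp}, as it does for $k=0$, both assertions follow from Lemma \ref{growth}, because $\frac12+2^{-10/3}<\frac35$. Otherwise $k-1\ge6+\frac32\ell_{n\pm1}$. By the induction hypothesis, Lemma \ref{factor} then applies to $X=\L^{k-1}\alpha$ with $u=v=\frac53$. It gives $(\L^{k+1}\alpha)_n\ge\frac{16}9(\L^k\alpha)_n^2$, which implies both assertions.
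\end{proof}

Every SM sequence satisfies the hypothesis of Theorem \ref{main}, and \eqref{big} sharpens the conclusion for such sequences as well. The next result shows that the logarithmic order in \eqref{hyp} is the right one.

\begin{prop}\label{sharp}
Theorem \ref{main} becomes false if $8$ is replaced by any constant $C$ and $\frac32$ by any constant $c\in(0,\frac12)$ in \eqref{hyp}.
\end{prop}
\begin{proof}
Take an integer $m\ge8$ with $C+cm\le m/2$. Let $u=\exp(2^{-m})$ and $a_n=u^{n^2/2}$, the moments of a log-normal distribution. Then $\L^k\alpha$ and $H_k$ are positive multiples of $u^{2^kn^2/2}$ and $u^{kn^2/2}$, so $r_k=u^k-1$. Let $\beta$ be obtained from $\alpha$ by multiplying $a_0$ by $1-\varepsilon$, where $\varepsilon=2^{-m(m+1)/2}$. This changes only the first term of each $\L^k\alpha$ and of each $H_k$. By induction and \eqref{DJ}, the terms $(\L^m\alpha)_m$ and $\det M_R(R)$ are multiplied by
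$$1-\varepsilon\prod_{j=0}^{m-1}\bigl(1-u^{-2^j}\bigr)^{-1}\qquad\text{and}\qquad
1-\varepsilon\prod_{j=1}^{R}\bigl(1-u^{-j}\bigr)^{-1}$$
respectively. The first factor is negative, since $1-u^{-2^j}<2^{j-m}$. So $\beta$ is not infinitely log-convex.

Since $1-u^{-j}>2^{-m-1}$, the second factor is positive for $R\le m/2$ and exceeds $\frac12$ for $R=3$. The proper trailing principal minors of $M_R(R)$ are unchanged. Thus all matrices $M_R(n)$ of $\beta$ with $R\le m/2$ are positive definite, and $\ell_n(\beta)\le m$ for $n\ge3$. Hence $\beta$ satisfies the weakened hypothesis.
\end{proof}

\section{Perturbations of Stieltjes moment sequences}

In this section we consider sequences that are close to an SM sequence. An exponentially small error can destroy the SM property of every tail (see Theorem \ref{apery}). Infinite log-convexity is much more stable.

\begin{thm}\label{pert}
Let $(m_n)$ be a real sequence with $m_n\to+\infty$ and $m_{n+1}-m_n\to0$, and let $c>\frac34$. Suppose that $\alpha=(a_n)$ is an SM sequence and that $\beta=(b_n)$ is a real sequence such that
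$$\ell_n(\alpha)\le m_n\qquad\text{and}\qquad|b_n/a_n-1|\le2^{-cm_n^2}$$
for all large $n$. Then $\beta$ is eventually infinitely log-convex.
\end{thm}
\begin{proof}
Put $K_n=\lfloor2m_n\rfloor$. Then $K_n=o(n)$, and $m_i=(1+o(1))m_n$ uniformly for $|i-n|\le K_n+2$. Fix a large $n$, and let $m$ be the largest $m_i$ in this range. By \eqref{gr}, the terms $(\L^k\alpha)_i$ with $k\le K_n+2$ and $|i-n|\le K_n+2$ are positive. Define
$$e_k=\max\Bigl\{\bigl|(\L^k\beta)_i/(\L^k\alpha)_i-1\bigr|:\ |i-n|\le K_n+2-k\Bigr\}.$$
Let $X=\L^k\alpha$. If $e_k\le1$ and $|i-n|\le K_n+1-k$, then $(\L^{k+1}\beta)_i$ differs from $(\L X)_i$ by at most
$$3e_k(X_{i-1}X_{i+1}+X_i^2)=3e_k\bigl((\L X)_i+2X_i^2\bigr).$$
So \eqref{gr} gives $e_{k+1}\le12e_k\,2^{\max\{0,\,m-2(k-1)/3\}}$. The sum of these exponents over all $k\ge0$ is $\frac34m^2+O(m)$. By induction,
$$e_k\le2^{-(c-3/4-o(1))m^2}\qquad\text{for all }k\le K_n+2,$$
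and the right-hand side tends to $0$ as $n\to\infty$.

For $k\ge K_n$, the factor in \eqref{gr} is $\frac12+o(1)$. Hence there is an $N$ such that for all $n\ge N$ we have $|K_{n+1}-K_n|\le1$, the terms $(\L^k\beta)_n$ with $k\le K_n+2$ are positive, and $\beta$ satisfies \eqref{big} for $k=K_n$ and $k=K_n+1$. If $n>N+k$ and $k\ge K_n+2$, then $k-1\ge\max\{K_{n-1},K_n,K_{n+1}\}$. Lemma \ref{factor} and induction on $k$ therefore show that $\beta$ satisfies \eqref{big} whenever $n>N+k$ and $k\ge K_n$. Thus $(b_n)_{n\ge N}$ is infinitely log-convex.
\end{proof}

When $\ell_n(\alpha)=O(\log n)$, the theorem allows relative errors $n^{-C\log n}$ for a large constant $C$. Two special cases suffice for our applications.

\begin{coro}\label{edge}
Let $\rho>0$ and $0<\tau<1$. The sequence $(b_n)$ is eventually infinitely log-convex in each of the following cases.
\begin{itemize}
\item[\rm(i)] $b_n=\rho^n\bigl(\int_0^1x^n\,d\mu+O(\tau^n)\bigr)$, where $\mu$ is a finite nonnegative measure with $d\mu\ge c(1-x)^p\,dx$ near $1$ for some $c,p>0$.
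\item[\rm(ii)] $b_n=c\rho^nn!\,(1+O(\tau^n))$, where $c>0$.
\end{itemize}
\end{coro}
\begin{proof}
Positive geometric factors do not affect the signs of the iterates, so let $\rho=1$. In case (i), take $a_n=\int_0^1x^n\,d\mu$. Heine's formula states that
$$H_k(n)=\frac1{k!}\int_{[0,1]^k}(x_1\cdots x_k)^{n-k+1}\prod_{i<j}(x_i-x_j)^2\,d\mu(x_1)\cdots d\mu(x_k).$$
Thus $H_1,\ldots,H_4$ are bounded. Restricting $x_i$ to $[1-2i/n,\,1-(2i-1)/n]$ shows that they are at least $n^{-O(1)}$. So $\ell_n=O(\log n)$ and $b_n/a_n-1=O(n^{O(1)}\tau^n)$. In case (ii), take $a_n=c\,n!$. The classical evaluation $H_k(n)=c^k\prod_{j=0}^{k-1}j!\,(n-k+1+j)!$ gives $r_k=k/(n-k+1)$, so $\ell_n=\log_2n$. In both cases Theorem \ref{pert} applies with $m_n=C\log n$ for a large $C$.
\end{proof}

\begin{thm}\label{CT}
Let $P$ be a Laurent polynomial in several variables with nonnegative coefficients, and let $b_n$ be the constant term of $P^n$. If $b_n>0$ for all large $n$, then $(b_n)$ is eventually infinitely log-convex.
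\end{thm}
\begin{proof}
The origin lies in the relative interior of a face of the Newton polytope of $P$, and only monomials on this face contribute to $b_n$. Discard the others and choose a basis of the lattice generated by the remaining exponents. We may thus assume that the exponents generate $\mathbb Z^d$ and that $0$ is interior to their convex hull. If $d=0$, then $(b_n)$ is geometric, so let $d\ge1$. The function $\log P(e^z)$ attains a minimum on $\mathbb R^d$, and its Hessian is a nonsingular covariance matrix. After rescaling $P$ and its variables, the minimum is attained at $z=0$ and equals $0$. We have
$$b_n=(2\pi i)^{-d}\int_{i[-\pi,\pi]^d}P(e^z)^n\,dz.$$
If $|P(e^z)|=1$ at a point of this contour, then all monomials of $P$ take the same value $\zeta$ there. Since $b_n>0$ forces $\zeta^n=1$, we get $\zeta=1$ and hence $z=0$. So the part of the contour outside any neighborhood of $0$ contributes an exponentially small term.

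By the real-analytic Morse lemma, there is a holomorphic change of variables $z=h(w)$ near $0$, real for real $w$, such that $h(0)=0$, $\log P(e^{h(w)})=\sum w_j^2$, and the Jacobian $J$ of $h$ is positive at $0$. In the coordinates $w$, the contour is tangent to $i\mathbb R^d$ at $0$. So for a small $\delta>0$, a neighborhood of $0$ in the contour is a graph $\{\psi(u)+iu:|u|\le\delta\}$ with $\psi$ real and $|\psi(u)|\le|u|/2$. Deform it through the graphs of $t\psi$, $0\le t\le1$. On $|u|=\delta$ we have $\operatorname{Re}\sum w_j^2\le-3\delta^2/4$ throughout. Applying Stokes' theorem and taking real parts, we obtain
$$b_n=(2\pi)^{-d}\int_{|u|\le\delta}e^{-n|u|^2}\operatorname{Re}J(iu)\,du+O(\tau^n)$$
for some $\tau<1$. We may take $\delta$ so small that $\operatorname{Re}J(iu)\ge J(0)/2$. The substitution $x=e^{-|u|^2}$ now reduces the statement to Corollary \ref{edge}(i) with $p=d/2$.
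\end{proof}

\begin{coro}\label{list}
The following sequences are eventually infinitely log-convex.
\begin{itemize}
\item[\rm(i)] The generalized Ap\'ery numbers $A_n(r,s;q)=\sum_{k}\binom nk^r\binom{n+k}k^sq^k$, for all integers $r\ge1$, $s\ge0$ and all real $q>0$. These include the Franel numbers of every order.
\item[\rm(ii)] The Motzkin numbers and the Fine numbers.
\item[\rm(iii)] The Euler numbers and the derangement numbers.
\end{itemize}
\end{coro}
\begin{proof}
(i)\quad By the binomial theorem, $A_n(r,s;q)$ is the constant term of $P^n$ for
$$P=\prod_{i=1}^{r-1}(1+x_i)\prod_{j=1}^s(1+y_j)\cdot\Bigl(1+q\prod_{i=1}^{r-1}x_i^{-1}\prod_{j=1}^s(1+y_j^{-1})\Bigr).$$

(ii)\quad These numbers equal, respectively,
$$\frac1{2\pi}\int_{-1}^3x^n\sqrt{(3-x)(1+x)}\,dx,\qquad
\frac1{2\pi}\int_0^4x^n\frac{\sqrt{x(4-x)}}{1+2x}\,dx+\frac34\Bigl(-\frac12\Bigr)^n,$$
so Corollary \ref{edge}(i) applies.

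(iii)\quad These numbers equal $2(2/\pi)^{n+1}n!\,(1+O(3^{-n}))$ and $n!/e+O(1)$, so Corollary \ref{edge}(ii) applies.
\end{proof}

\begin{rem}
Wang and Zhu \cite[\S 5]{WZ16} asked whether $A_n=A_n(r,s;1)$ is infinitely log-convex. For fixed $s$ we have $A_1A_3=O(3^r)$ and $A_2^2\ge4^r$, so log-convexity itself fails for large $r$. Passing to a tail in Corollary \ref{list}(i) is therefore necessary in general.
\end{rem}

\section{The Ap\'ery numbers}

In this section we show that no terms need to be removed from the sequence $\beta=(B_n)_{n\ge0}$, where $B_n=\sum_k\binom nk^2\binom{n+k}k$. By \cite{Ape79}, we have $B_0=1$, $B_1=3$ and
\begin{equation}\label{rec}
(n+1)^2B_{n+1}=(11n^2+11n+3)B_n+n^2B_{n-1},\qquad n\ge1.
\end{equation}
We follow the proof of Theorem \ref{pert} with explicit constants. The next lemma takes the place of Lemma \ref{growth}. For a function $f$, write $\L f(N)=f(N-1)f(N+1)-f(N)^2$.

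\begin{lem}\label{double}
Let $c,N_0>0$, and let $\omega$ be a positive function on $(0,\infty)$ such that $z\mapsto\omega(1/z)$ is log-convex. Suppose that $f(N)=\int_0^\infty e^{-Ny}y^{c-1}\omega(y)\,dy$ is finite for $N\ge N_0$. Put $c_k=2^k(c+2)-2$. Then $N^{c_k}\L^kf(N)$ is positive and log-convex for $N\ge N_0+k$.
\end{lem}
\begin{proof}
Products, sums and integrals of log-convex functions are log-convex. So the case $k=0$ follows from $N^cf(N)=\int_0^\infty e^{-v}v^{c-1}\omega(v/N)\,dv$. Next,
$$\L f(N)=\iint e^{-N(y_1+y_2)}\bigl(\cosh(y_1-y_2)-1\bigr)(y_1y_2)^{c-1}\omega(y_1)\omega(y_2)\,dy_1\,dy_2.$$
Setting $y_1=ty$ and $y_2=(1-t)y$ gives $\L f(N)=\int_0^\infty e^{-Ny}y^{2c+1}\tilde\omega(y)\,dy$, where
$$\tilde\omega(y)=\int_0^1\bigl(t(1-t)\bigr)^{c-1}\,\frac{\cosh((2t-1)y)-1}{y^2}\,\omega(ty)\,\omega((1-t)y)\,dt.$$
The fraction is a power series in $y$ with nonnegative coefficients. Hence $\tilde\omega(1/z)$ is log-convex, and $\L f$ satisfies the hypotheses with $2c+2$ and $N_0+1$ in place of $c$ and $N_0$. The lemma follows by induction.
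\end{proof}

We now construct an SM sequence close to $\beta$. Let $\rho=(11+5\sqrt5)/2$ and
$$Q=1+11x-x^2=(\rho-x)(x+1/\rho),\qquad Dv=-(xQv_x)_x+(x-3)v.$$
The operator $D$ encodes \eqref{rec}, since
\begin{equation}\label{Dx}
Dx^n=(n+1)^2x^{n+1}-(11n^2+11n+3)x^n-n^2x^{n-1}.
\end{equation}
The point $\rho$ is a regular singular point of $Dw=0$ with both exponents equal to $0$. Let $w$ be the solution on $(0,\rho]$ that is analytic at $\rho$ and satisfies $w(\rho)=1$. Write $x=\rho e^{-y}$, let a prime denote $d/dy$, and put $\sigma_v=v'/v$.

\begin{lem}\label{weight}
The function $w$ is positive. For $y>0$, the function $\sigma=\sigma_w$ satisfies
$$0<\sigma<\sigma_0:=\frac{5+\sqrt5}{10}\qquad\text{and}\qquad T:=y\sigma'+2\sigma+1>0.$$
\end{lem}
\begin{proof}
Direct calculation gives $xDv/v=F(x,\sigma_v)-Q\sigma_v'$, where
\begin{align*}
F(x,s)&=(11x-2x^2)s-Qs^2-x(3-x)\\
&=(1-s)^2x^2-(11s^2-11s+3)x-s^2.
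\end{align*}
Integration by parts gives
\begin{equation}\label{green}
\int_x^\rho w\,Dv=xQ(wv_x-vw_x)=Qwv(\sigma-\sigma_v),
\end{equation}
the last expression being valid where $wv\ne0$. For $v=(x+\frac16)^{-1/2}$ we have
$$Dv=\frac{x\,(x^2-\frac23x+\frac{22}9)}{4(x+\frac16)^{5/2}}>0,\qquad
\sigma_v=\frac{3x}{6x+1},\qquad \sigma_v'=-\frac{3x}{(6x+1)^2}\ge-\frac18.$$
At a largest zero of $w$ in $(0,\rho)$, the left side of \eqref{green} would be positive and the middle one nonpositive. So $w>0$, and \eqref{green} gives $\sigma>\sigma_v>0$. Next,
\begin{equation}\label{F0}
\frac{F(x,\sigma_0)}Q=-\frac{(1-\sigma_0)^2x+\sigma_0^2/\rho}{x+1/\rho}<0.
\end{equation}
Thus $Dx^{-\sigma_0}<0$, and \eqref{green} applied to $x^{-\sigma_0}$ gives $\sigma<\sigma_0$.

It remains to prove $T>0$. We use the Riccati equation $Q\sigma'=F(x,\sigma)$. Suppose first that $x\ge\frac{11}{24}$, so that $y<\frac{10}3$. Since $x>1/\rho$, the quantity \eqref{F0} is at least $-\frac12((1-\sigma_0)^2+\sigma_0^2)=-\frac3{10}$. Also $F(x,\sigma_v)/Q>\sigma_v'\ge-\frac18$. As $F$ is concave in $s$, we get $\sigma'\ge-\frac3{10}$, and so $T>0$.

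Now suppose that $T$ vanishes somewhere, and consider the smallest such $y$. At this point $x<\frac{11}{24}$, $T'\le0$ and $-y\sigma'=2\sigma+1$. The identity $12(11s^2-11s+3)-11(1-s)^2=(11s-5)^2$ shows that $F_x\le0$ there. With $\kappa=(11x-2x^2)/Q$, the Riccati equation and its derivative read
$$-\sigma'=\sigma(\sigma-\kappa)+\frac{x(3-x)}Q,\qquad \sigma''=-2(\sigma-\kappa)\sigma'-\frac{xF_x}Q.$$
The inequality $\log u\le u/e$ with $u=\rho e^{-3}/x$ gives $xy\le3x+\frac13$. Hence $xy(3-x)\le9x+1<Q$. Multiplying the first equation by $y$, we obtain $y\sigma(\sigma-\kappa)>2\sigma$, that is, $y(\sigma-\kappa)>2$. The second equation then gives
$$T'=y\sigma''+3\sigma'\ge-\sigma'\bigl(2y(\sigma-\kappa)-3\bigr)>0,$$
a contradiction.
\end{proof}

The maps $\eta\mapsto n^2/(11n^2+11n+3+(n+1)^2\eta)$, $n\ge1$, are uniform contractions of $[0,\frac1{11}]$. So there are numbers $\eta_n$ in this interval with
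$$\eta_n=\frac{n^2}{11n^2+11n+3+(n+1)^2\eta_{n+1}},\qquad\text{whence}\quad \frac1{26}<\eta_n<\frac{n^2}{11n^2+11n+3}.$$
The sequence $\varepsilon_n=(-1)^n\eta_1\cdots\eta_n$, with $\varepsilon_0=1$, is a second solution of \eqref{rec}.

\begin{lem}\label{decomp}
There are constants $C,\gamma>0$ such that $a_n=C\int_0^\rho x^nw\,dx$ satisfies $B_n=a_n+\gamma\varepsilon_n$ for all $n\ge0$. Moreover,
$$|B_n/a_n-1|\le5.6\cdot10^{-7}\cdot117^{3-n},\qquad n\ge3.$$
\end{lem}
\begin{proof}
By Lemma \ref{weight}, $w\le(\rho/x)^{\sigma_0}$, so $w$ is integrable. Letting $x\to0$ in \eqref{green} gives $\int_0^\rho w\,Dx^n=0$ for $n\ge1$. By \eqref{Dx}, the moments of $w$ satisfy \eqref{rec} and so are a linear combination of $B_n$ and $\varepsilon_n$. The coefficient of $B_n$ is positive, because the moments are positive while $\varepsilon_n$ alternates and tends to $0$. Thus $a_n=B_n-\gamma\varepsilon_n$ for some $C>0$ and some real $\gamma$. Applying \eqref{green} to the functions $1$ and $v=(x+\frac16)^{-1/2}$, we find
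$$\gamma(3+\eta_1)=a_1-3a_0=C\lim_{x\to0}w\sigma=\frac C{\sqrt6}\int_0^\rho w\,Dv>0.$$
Hence $a_1\ge3$ and $a_2\le19$, and $a_0a_2\ge a_1^2$ gives $\gamma\le\frac{10}{19}$. Therefore
$$\frac{\gamma|\varepsilon_3|}{B_3}\le\frac{10}{19}\cdot\frac1{25}\cdot\frac4{69}\cdot\frac1{15}\cdot\frac1{147}<5.54\cdot10^{-7}.$$
For $n\ge4$, the ratio of consecutive terms of $|\varepsilon_n|/B_n$ is
$$\eta_n\frac{B_{n-1}}{B_n}<\frac{n^4}{(11n^2+11n+3)(11n^2-11n+3)}<\frac1{117}.$$
The stated bound follows.
\end{proof}

\begin{thm}\label{apery}
The sequence $(B_n)_{n\ge0}$ is infinitely log-convex, and all its iterates are positive. No tail of it is a Stieltjes moment sequence.
\end{thm}
\begin{proof}
Let $\alpha=(a_n)$ be as in Lemma \ref{decomp}. Then $a_n=C\rho^{n+1}f(n+\frac32)$, where $f$ is as in Lemma \ref{double} with $c=1$ and $\omega(y)=e^{y/2}w(\rho e^{-y})$. The second derivative of $\log\omega(1/z)$ at $z=1/y$ is $y^3T>0$, so that lemma applies with $c_k=3\cdot2^k-2$. Put $X_k(j)=(\L^k\alpha)_{j+k}$ and $Y_k(j)=(\L^k\beta)_{j+k}$ for $j\ge0$. We obtain
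\begin{equation}\label{low}
\frac{X_k(j)X_k(j+2)}{X_k(j+1)^2}\ge\Bigl(\frac{N^2}{N^2-1}\Bigr)^{c_k}\ge e^{c_k/N^2},\qquad N=j+k+\tfrac52.
\end{equation}
Note also that
\begin{equation}\label{ck}
c_k\ge1.2\,(2k+\tfrac12)^2,\qquad k\ge6.
\end{equation}

We first compare $Y$ with $X$ on the set $\Omega=\{(k,j):j\ge3,\ 0\le k\le j+4\}$. For $j\ge3$, define
$$E_k(j)=5.6\cdot10^{-7}\cdot117^{3-j}\prod_{i=0}^{k-1}\frac{10}9\Bigl(1+\frac{(i+j+5/2)^2}{c_i}\Bigr).$$
When $j$ is increased by $1$, the factors with $i\le5$ grow in total by a factor of at most $((2j+17)/(2j+5))^2\le(23/11)^2$. Each later factor grows by a factor of at most $1+c_i^{-1/2}+c_i^{-1}$, and the product of these is less than $1.3$ because $c_i\ge190\cdot2^{i-6}$. Hence
\begin{equation}\label{decay}
E_k(j+1)\le E_k(j)/20.
\end{equation}
Direct evaluation gives $E_7(3)<0.14$. By \eqref{ck} and \eqref{decay}, $E_k(k-4)$ is decreasing for $k\ge7$. Since $E_k(j)$ increases with $k$, we have $E_k(j)<0.14$ on $\Omega$.

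We claim that $|Y_k(j)/X_k(j)-1|\le E_k(j)$ on $\Omega$. For $k=0$ this is Lemma \ref{decomp}. Let $(k+1,j)\in\Omega$ and $E=E_k(j)$. The induction hypothesis, together with \eqref{low} and \eqref{decay}, gives
\begin{align*}
|Y_{k+1}(j)-X_{k+1}(j)|&\le\Bigl(E+\frac E{10}+\frac E{400}+\frac{2E^2}{400}\Bigr)X_k(j)X_k(j+2)\\
&\le\frac{10}9E\Bigl(1+\frac{N^2}{c_k}\Bigr)X_{k+1}(j)=E_{k+1}(j)X_{k+1}(j),
\end{align*}
which proves the claim. In particular, $Y_k(j)>0$ on $\Omega$.

Put $t_k(j)=Y_{k+1}(j)/Y_k(j+1)^2$. Since $0.86\cdot0.9996/1.007^2>0.84$, the claim and \eqref{low} give $1+t_k(j)\ge0.84\,e^{c_k/N^2}$ on $\Omega$. Using \eqref{ck}, we deduce that
\begin{equation}\label{tt}
t_5(3),\,t_5(4)\ge\tfrac23,\qquad
t_k(j)\ge\tfrac53\quad(k\ge6,\ j\ge3,\ k-4\le j\le k-2).
\end{equation}
The values of $t_k(j)$ with $k\le5$ and $j\le2$ involve only $B_0,\ldots,B_{14}$. Rounded down, they are as follows.
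$$\begin{array}{c|rrrrrr}
k&0&1&2&3&4&5\\ \hline
t_k(0)&1.11&2.37&4.33&8.49&19.59&60.49\\
t_k(1)&0.22&0.52&0.93&1.62&3.15&7.67\\
t_k(2)&0.09&0.26&0.50&0.93&1.81&4.11
\end{array}$$
Thus $Y_k(j)>0$ for all $k\le6$ and $j\ge0$.

We now prove by induction on $k\ge6$ that $Y_k$ is positive and that $t_k(j)\ge\frac53$ for $j\le k-2$. When $Y_k$ and $Y_{k+1}$ are positive, Lemma \ref{factor} says that
\begin{equation}\label{ff}
t_{k+1}(j)\ge t_k(j)\,t_k(j+2)-1.
\end{equation}
So $t_6(j)\ge4\cdot\frac23-1=\frac53$ for $j\le2$, and \eqref{tt} completes the case $k=6$. Assume the statement for $k$. Then $Y_{k+1}(j)>0$, for $j\le k-2$ because $t_k(j)>0$, and for $j\ge k-1$ because $(k+1,j)\in\Omega$. The bound $t_{k+1}(j)\ge\frac53$ follows from \eqref{ff} for $j\le k-4$ and from \eqref{tt} for $k-3\le j\le k-1$. This proves the first assertion.

Finally, suppose that a tail of $\beta$ is an SM sequence. Since $B_n=O(\rho^n)$, its measure is supported in $[0,\rho]$. So $\sum B_nz^n$, like $\sum a_nz^n$, continues analytically to $\mathbb C\setminus[1/\rho,\infty)$. As $\gamma\ne0$, the same holds for $\sum\varepsilon_nz^n$. But this series has alternating coefficients and radius of convergence at most $26$. By Pringsheim's theorem it has a singularity on the negative axis, a contradiction.
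\end{proof}

Together with Edgar's theorem \cite{Edg20} and Theorem \ref{WZ}, this settles the conjecture of Chen and Xia for both Ap\'ery sequences \cite[Conjecture 5.1]{WZ16}. It also shows that the stronger \cite[Conjecture 5.2]{WZ16}, that both are SM sequences, fails for $(B_n)$.

\section{Remarks and open problems}

A sequence of polynomials in $q$ is {\it $q$-SM} if all its Hankel minors have nonnegative coefficients \cite{WZ16}. Zhu \cite{Zhu18} proved that the first three iterates of $\L$ on such a sequence have nonnegative coefficients. The number three cannot be increased.

\begin{prop}
The polynomials $a_n=1+2^nq^9+3^nq^{18}+(5+q)^nq^{27}$ form a $q$-SM sequence $\alpha$, but $(\L^4\alpha)_4$ has a negative coefficient.
\end{prop}
\begin{proof}
Write $a_n=\sum_{i=0}^3z^ix_i^n$, where $z=q^9$ and $(x_0,\ldots,x_3)=(1,2,3,5+q)$. By the Cauchy--Binet formula, each Hankel minor is a sum of products of a power of $z$, a squared Vandermonde determinant and two Schur polynomials in some of the $x_i$. All these factors have nonnegative coefficients.

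Now regard $z$ as an indeterminate, and let $p=(q+2)(q+3)(q+4)$. The lowest terms in $z$ of $H_1,\ldots,H_4$ are $1$, $2^{n-1}z$, $4\cdot6^{n-2}z^3$ and $4p^2(30+6q)^{n-3}z^6$. By \eqref{G},
$$G(n)=\bigl(16\cdot36^{n-2}+4p^2(30+6q)^{n-3}\bigr)z^6+O(z^7).$$
Since $\L^4\alpha=\L(H_2G)$ and $\L H_2=O(z^3)$, formula \eqref{prod} gives
$$(\L^4\alpha)_4=Cp^2(1-q)^2z^{14}+O(z^{15})$$
with a constant $C>0$. The polynomial $p^2(1-q)^2$ vanishes at $q=1$, so it has a negative coefficient. Its degree is $8$, so this coefficient survives the substitution $z=q^9$.
\end{proof}

We close with two questions that are left open above.

\begin{prob}
What is the best constant in place of $\frac32$ in \eqref{hyp}, if the constant $8$ may be enlarged? By Theorem \ref{main} and Proposition \ref{sharp}, it lies in $[\frac12,\frac32]$.
\end{prob}

\begin{prob}
For which $r$ and $s$ is the whole sequence $(A_n(r,s;1))_{n\ge0}$ infinitely log-convex?
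\end{prob}

\end{document}
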